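\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rre}{Re}

\begin{document}

\title{A Short Proof of the Weighted Trace Theorem on Unbounded Domains in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harrington and Raich that identifies the boundary values of weighted $L^2$ Sobolev functions on an unbounded domain with a weighted Besov space. An integration by parts along the boundary puts the Sobolev norm of a collar in product form. The Fourier transform in the normal variable then turns this norm into the integral that defines the Besov norm, and both directions of the theorem follow at once. Two of the six original hypotheses are not needed.
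\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This article contains a short proof of the trace theorem of Harrington and Raich \cite[Theorem 2.1]{HaRa14}. The theorem concerns $L^2$ Sobolev spaces on an unbounded domain with a weight $e^{-\vp}$, the model being $\vp(x)=c|x|^2$. It says that the boundary values of the Sobolev functions of order $k$ form a weighted Besov space of order $k-\frac12$. These spaces were designed for the $\bar\p$-problem on unbounded domains in $\C^n$ and are applied to it in \cite{HaRa17}. We do not revisit the elliptic theory in \cite{HaRa14}.

Since $\nabla\vp$ is unbounded, the weight need not be comparable to its boundary value on any collar of fixed width. Unweighted trace theorems for noncompact boundaries, such as \cite{GrSc13}, therefore do not apply directly. A Gaussian weight on a half-space is a product, and in that setting Celada and Lunardi obtain the first order result from Lions's trace method \cite[Proposition 5.1]{CeLu14}. The only proof of the general theorem known to us is the original one, which is modeled on \cite[Chapter 7]{AdFo03}. It establishes commutator estimates in the domain and on the boundary, proves an approximation theorem in order to use the Reiteration Theorem, and then carries out a separate dyadic construction for each direction.

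Our proof has two steps. In the first, we show that multiplication by $e^{-\vp/2}$ carries the Sobolev space of a collar onto a space of functions of the normal variable $t$, with values in boundary spaces that \emph{do not depend on $t$}. The one estimate required is proved on each hypersurface parallel to the boundary, so no boundary terms arise. In the second step, we take the Fourier transform in $t$. An extension of $u$ then becomes a representation of $u$ in the sense of the $J$-method, with an equivalent norm. The argument is global on the boundary and uses no approximation theorem, reiteration, or dyadic decomposition. From interpolation theory it takes only the definition of the Besov space.

The ingredients have earlier sources. The factor $e^{-\vp/2}$ and the control of $\nabla\vp$ by integration by parts both appear in \cite[Sections 3.3 and 4.1]{HaRa14}, where the second idea is traced to \cite{GaHa10,KnMi94}. Lemma \ref{lem:key} is a variant of the boundary estimate there. The description of interpolation spaces as trace spaces is due to Lions \cite{Lio59} and Lions and Peetre \cite{LiPe64}, and the Hilbert space case is treated with the Fourier transform in \cite[Chapter 1]{LiMa72}. Lemma \ref{lem:lions} is an instance of that theory, and we include its proof. Our contribution is the reduction to it, Proposition \ref{prop:product}.

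%
%
\section{Preliminaries}

Let $\Omega\subset\R^n$ be a domain with boundary $M$, outward unit normal $\nu$, and surface measure $d\sigma$. Let $\vp\in C^\infty(\R^n)$ be real valued, fix an integer $m\geq2$, and put
\[
\Omega_\ep'=\{y\in\R^n:\dist(y,M)<\ep\},\qquad \Lambda=(1+|\nabla\vp|^2)^{1/2}.
\]
We write $\nabla_M$ and $\Delta_M$ for the gradient and Laplacian of $M$. The constants in $\les$ and $\sim$ depend only on $\Omega$, $\vp$, $m$, and the width of the collar.

\subsection{Hypotheses on $\Omega$ and $\vp$}
We assume that the following hold for some $\ep_0>0$.
\begin{enumerate}\renewcommand{\labelenumi}{(\Alph{enumi})}
\item Each point of $\Omega_{\ep_0}'$ has a unique nearest point in $M$, and the signed distance $\rho$ to $M$, negative in $\Omega$, is bounded in $C^m(\Omega_{\ep_0}')$.
\item $|\nabla^j\vp|\les\Lambda$ on $\Omega_{\ep_0}'$ for $1\leq j\leq m$.
\item $\Lambda^2\les 1+|\nabla_M\vp|^2$ on $M$.
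\end{enumerate}
These follow from the hypotheses (HI)--(HVI) of \cite{HaRa14}. Indeed, (HI) says that $\Omega$ has a uniformly $C^m$ defining function, which implies (A) by \cite[Theorem 1.3]{HaRa13}. Hypothesis (HIV) is the bound in (B) on $\Omega$, and (HV) extends it to $\R^n$. Hypothesis (HVI) provides $\kappa<1$ such that $|\p\vp/\p\nu|\leq\kappa|\nabla\vp|$ outside a compact subset of $M$. There $|\nabla_M\vp|^2\geq(1-\kappa^2)|\nabla\vp|^2$, and (C) follows. We do not use (HII) and (HIII), which force $|\nabla\vp|\to\infty$. In particular, $\vp=0$ is allowed.

\subsection{Weighted Sobolev spaces}
Let $D_j=\p/\p y_j$ and $X_j=e^{\vp}D_je^{-\vp}$. For an open set $O\subset\R^n$, the space $W^{k,2}(O,\vp;X)$ is defined by the norm
\begin{equation}\label{eqn:X norm}
\|U\|_{W^{k,2}(O,\vp;X)}^2=\sum_{|\alpha|\leq k}\int_O|X^\alpha U|^2e^{-\vp}\,dy
=\sum_{|\alpha|\leq k}\int_O|D^\alpha(e^{-\vp}U)|^2e^{\vp}\,dy.
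\end{equation}

\subsection{Weighted Sobolev and Besov spaces on $M$}
The vector fields $Z_j=D_j-\nu_j\,\p/\p\nu$, $1\leq j\leq n$, are the components of $\nabla_M$. They span the tangent space at every point of $M$. Set $T_j=e^{\vp}Z_je^{-\vp}$, and let $Z^\alpha$ and $T^\alpha$ denote words of length $|\alpha|$ in these operators. The space $W^{k,2}(M,\vp;T)$ is defined by the norm
\begin{equation}\label{eqn:T norm}
\|u\|_{W^{k,2}(M,\vp;T)}^2=\sum_{|\alpha|\leq k}\int_M|T^\alpha u|^2e^{-\vp}\,d\sigma
=\sum_{|\alpha|\leq k}\int_M|Z^\alpha(e^{-\vp}u)|^2e^{\vp}\,d\sigma.
\end{equation}
In \cite{HaRa14}, local orthonormal frames take the place of the $Z_j$. Each system is a linear combination of the other with coefficients uniformly bounded in $C^{m-1}$, so the space is the same.

With $L^2(M,\vp)=W^{0,2}(M,\vp;T)$, the Besov space is defined, as in \cite[Section 5.1]{HaRa14}, by
\begin{equation}\label{eqn:Besov}
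B^{k-\frac12;2,2}(M,\vp;T)=\big(L^2(M,\vp),W^{k,2}(M,\vp;T)\big)_{1-\frac1{2k},2;J}.
\end{equation}
The $J$-method is recalled in Appendix \ref{sec:appendix}.

\subsection{Normal coordinates}
By (A), the map $\Phi(x,t)=x+t\nu(x)$ is a diffeomorphism from $M\times(-\ep_0,\ep_0)$ onto $\Omega_{\ep_0}'$ with inverse $y\mapsto(y-\rho(y)\nabla\rho(y),\rho(y))$. Both maps have bounded derivatives of orders $1,\dots,m-1$. Hence $dy\sim d\sigma\,dt$, and the chain rule gives
\begin{equation}\label{eqn:chain}
\sum_{|\alpha|\leq k}|(D^\alpha w)\circ\Phi|^2\sim\sum_{a+|\alpha|\leq k}|\p_t^aZ^\alpha(w\circ\Phi)|^2,\qquad k\leq m-1.
\end{equation}
In these coordinates $\p/\p\nu=\p_t$, and the usual local trace $\Tr U$ is the value at $t=0$ of the continuous $L^2_{\rm loc}(M)$-valued function $t\mapsto U(\Phi(\cdot,t))$.

%
%
\section{Main Results}

From now on we assume (A)--(C) and fix any $\ep>0$. The first theorem is \cite[Theorem 2.1]{HaRa14} under these weaker hypotheses.

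\begin{thm}\label{thm:trace}
Let $1\leq k\leq m-1$. For a measurable function $u$ on $M$, the following are equivalent:
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $u=\Tr U$ for some $U\in W^{k,2}(\Omega_\ep',\vp;X)$ whose support lies in $\Omega_\ep'$;
\item $u\in B^{k-\frac12;2,2}(M,\vp;T)$.
\end{enumerate}
\end{thm}

Harrington and Raich prove each implication in a stronger form \cite[Lemma 2.2 and Theorem 2.4]{HaRa14}, and we recover both statements. That (a) implies (b) follows from a one-sided estimate, proved in Section \ref{sec:proof trace}.

\begin{lem}\label{lem:trace}
Let $1\leq k\leq m-1$, and let $O$ be $\Omega_\ep'\cap\Omega$ or $\Omega_\ep'\setminus\overline\Omega$. For every $U\in W^{k,2}(O,\vp;X)$,
\[
\|\Tr U\|_{B^{k-\frac12;2,2}(M,\vp;T)}\les\|U\|_{W^{k,2}(O,\vp;X)}.
\]
\end{lem}

That (b) implies (a) is the case $j=0$ of the next result, proved in Section \ref{sec:proof extension}.

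\begin{thm}\label{thm:extension}
Let $0\leq j<k\leq m-1$ and $u\in B^{k-j-\frac12;2,2}(M,\vp;T)$. Then there is a function $U$ with support in $\Omega_{\ep/2}'$ such that
\[
\Tr\frac{\p^aU}{\p\nu^a}=0\ \text{ for }0\leq a<j,\qquad \Tr\frac{\p^jU}{\p\nu^j}=u,
\]
and $\|U\|_{W^{k,2}(\R^n,\vp;X)}\les\|u\|_{B^{k-j-\frac12;2,2}(M,\vp;T)}$.
\end{thm}

The case $j\geq1$ plays no part in Theorem \ref{thm:trace} and is treated separately in Section \ref{sec:normal}.

%
%
\section{Sobolev spaces on $M$ and near $M$}

\subsection{Multiplication by $\Lambda$}
By (B), $|\nabla\Lambda|\leq|\nabla^2\vp|\les\Lambda$ on $\Omega_{\ep_0}'$. Thus $\log\Lambda$ has bounded gradient, and $\Lambda(\Phi(x,t))\sim\Lambda(x)$. We may therefore let $\Lambda$ stand for $\Lambda(x)$, $x\in M$, from here on, so that it is independent of $t$.

Write $\vp_t(x)=\vp(x+t\nu(x))$. By (A), (B), and the chain rule,
\begin{equation}\label{eqn:phi bounds}
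|\p_t^aZ^\alpha\vp_t|\les\Lambda\quad\text{for }1\leq a+|\alpha|\leq m-1,\qquad\text{and}\qquad|\Delta_M\vp|\les\Lambda.
\end{equation}
Moreover, since $Z_j\vp_t=\nabla\vp(x+t\nu)\cdot(Z_jx+tZ_j\nu)$, we have $|\nabla_M\vp_t-\nabla_M\vp|\les|t|\Lambda$. By (C), we can fix $0<\delta<\min\{\ep,\ep_0\}$ so small that
\begin{equation}\label{eqn:positive}
\Lambda^2\les1+\nabla_M\vp\cdot\nabla_M\vp_t\qquad\text{for }|t|<\delta.
\end{equation}

\begin{lem}\label{lem:key}
For $|t|<\delta$, $0\leq p\leq m-1$, and $w\in W^{p,2}_{\rm loc}(M)$,
\[
\int_M\Lambda^{2p}|w|^2e^{\vp_t}\,d\sigma\les\sum_{|\alpha|\leq p}\int_M|Z^\alpha w|^2e^{\vp_t}\,d\sigma.
\]
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(M,e^{\vp_t}d\sigma)$. Suppose first that $p=1$ and that $w$ has compact support. The divergence of the tangential field $|w|^2e^{\vp_t}\nabla_M\vp$ has integral zero over $M$, that is,
\[
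\int_M(\nabla_M\vp\cdot\nabla_M\vp_t)|w|^2e^{\vp_t}\,d\sigma
=-\int_M\big(|w|^2\Delta_M\vp+2\Rre(\bar w\,\nabla_M\vp\cdot\nabla_Mw)\big)e^{\vp_t}\,d\sigma.
\]
By \eqref{eqn:positive}, \eqref{eqn:phi bounds}, and the Cauchy--Schwarz inequality, $\|\Lambda w\|^2\les\|\Lambda w\|(\|w\|+\|\nabla_Mw\|)$. Hence
\begin{equation}\label{eqn:first order}
\|\Lambda w\|\les\|w\|+\|\nabla_Mw\|.
\end{equation}
For general $w$, apply this to $\zeta(x/R)w$, where $\zeta\in C^\infty_c(\R^n)$ equals $1$ near $0$, and let $R\to\infty$ using Fatou's lemma.

Finally, $|\nabla_M\Lambda|\les\Lambda$, so \eqref{eqn:first order} applied to $\Lambda^{p-1}w$ gives $\|\Lambda^pw\|\les\|\Lambda^{p-1}w\|+\|\Lambda^{p-1}\nabla_Mw\|$. The lemma follows by induction on $p$.
\end{proof}

\subsection{Reduction to a product}
Lemma \ref{lem:key} suggests counting a factor of $\Lambda$ as one derivative. For $0\leq k\leq m-1$, let $\HH^k$ be the Hilbert space of functions on $M$ with norm
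\[
\|f\|_k^2=\sum_{p+|\alpha|\leq k}\int_M\Lambda^{2p}|Z^\alpha f|^2\,d\sigma.
\]
In particular, $\HH^0=L^2(M,d\sigma)$. For an open interval $I$ and a function $F$ on $M\times I$, put
\[
[F]_k^2=\sum_{p+a+|\alpha|\leq k}\Lambda^{2p}|\p_t^aZ^\alpha F|^2,
\]
and let $\WW^k(I)$ be the space with norm
\begin{equation}\label{eqn:W norm}
\|F\|_{\WW^k(I)}^2=\int_{M\times I}[F]_k^2\,d\sigma\,dt=\sum_{a=0}^k\int_I\|\p_t^aF(t)\|_{k-a}^2\,dt.
\end{equation}

\begin{prop}\label{prop:product}
Let $0\leq k\leq m-1$, and let $I\subset(-\delta,\delta)$ be an open interval.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item The map $U\mapsto(e^{-\vp/2}U)\circ\Phi$ is an isomorphism from $W^{k,2}(\Phi(M\times I),\vp;X)$ onto $\WW^k(I)$.
\item The map $u\mapsto e^{-\vp/2}u$ is an isomorphism from $W^{k,2}(M,\vp;T)$ onto $\HH^k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w=(e^{-\vp}U)\circ\Phi$, so that the image of $U$ is $F=e^{\vp_t/2}w$. By \eqref{eqn:phi bounds}, each derivative of $e^{\pm\vp_t/2}$ of order $q\leq k$ is $O(\Lambda^qe^{\pm\vp_t/2})$. The Leibniz rule, applied to $F=e^{\vp_t/2}w$ and to $w=e^{-\vp_t/2}F$, gives the pointwise equivalence $[F]_k^2\sim[w]_k^2e^{\vp_t}$. Therefore
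\[
\|U\|_{W^{k,2}(\Phi(M\times I),\vp;X)}^2
\sim\sum_{a+|\alpha|\leq k}\int|\p_t^aZ^\alpha w|^2e^{\vp_t}
\sim\int[w]_k^2e^{\vp_t}\sim\int[F]_k^2,
\]
with all integrals over $M\times I$. The first equivalence comes from \eqref{eqn:X norm} and \eqref{eqn:chain}. The second is Lemma \ref{lem:key}, applied to $\p_t^aZ^\alpha w(\cdot,t)$ for almost every $t$. These equivalences hold for every $U\in W^{k,2}_{\rm loc}$, whether the norms are finite or not, so (i) follows.

For (ii), start from \eqref{eqn:T norm} and use the last two equivalences at $t=0$, with no $t$-derivatives.
\end{proof}

\subsection{Intermediate derivatives}
The next lemma will let us discard all but the first and last terms of the sum in \eqref{eqn:W norm}.

\begin{lem}\label{lem:intermediate}
If $0\leq a\leq k\leq m-1$, $\tau>0$, and $f\in\HH^k$, then $\tau^a\|f\|_{k-a}\les\tau^k\|f\|_0+\|f\|_k$.
\end{lem}

\begin{proof}
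We claim that there is a constant $C\geq1$ such that
\begin{equation}\label{eqn:convex}
\|f\|_q^2\leq C\|f\|_{q-1}\|f\|_{q+1}\qquad\text{for }0<q<k.
\end{equation}
Consider a term $\|\Lambda^pZ^\alpha f\|_0^2$ of the left side. If $p+|\alpha|<q$, there is nothing to prove. If $p\geq1$, use $\|\Lambda^pg\|_0^2\leq\|\Lambda^{p-1}g\|_0\|\Lambda^{p+1}g\|_0$ with $g=Z^\alpha f$. The remaining terms have the form $\|Z_jg\|_0^2$ with $g=Z^\beta f$ and $|\beta|=q-1$. Since $Z_j$ has bounded divergence on $M$, integration by parts, justified by the cutoffs $\zeta(x/R)$, gives
\[
\|Z_jg\|_0^2\les\|g\|_0\big(\|Z_j^2g\|_0+\|Z_jg\|_0\big).
\]
This proves \eqref{eqn:convex}. It says that the sequence $b_q=C^{q^2/2}\tau^{k-q}\|f\|_q$ is logarithmically convex, so $b_{k-a}\leq\max\{b_0,b_k\}$.
\end{proof}

%
%
\section{Weighted Besov spaces and the proof of Theorem \ref{thm:trace}}

Fix $1\leq k\leq m-1$ and set $B=(\HH^0,\HH^k)_{1-\frac1{2k},2;J}$. By \eqref{eqn:Besov} and Proposition \ref{prop:product}(ii),
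\begin{equation}\label{eqn:B iso}
u\mapsto e^{-\vp/2}u\quad\text{is an isomorphism from }B^{k-\frac12;2,2}(M,\vp;T)\text{ onto }B.
\end{equation}

\subsection{The Fourier transform and the $J$-method}
For $\tau\in\R$ and $g\in\HH^k$, let
\[
N(\tau,g)=\max\{|\tau|^k\|g\|_0,\|g\|_k\}.
\]
Normalize the Fourier transform in $t$ so that $F(t)=\int_\R e^{it\tau}\hat F(\tau)\,d\tau$. By Plancherel's theorem for functions with values in a Hilbert space and by Lemma \ref{lem:intermediate},
\begin{equation}\label{eqn:plancherel}
\|F\|_{\WW^k(\R)}^2=2\pi\sum_{a=0}^k\int_\R\tau^{2a}\|\hat F(\tau)\|_{k-a}^2\,d\tau\sim\int_\R N\big(\tau,\hat F(\tau)\big)^2\,d\tau,
\end{equation}
and $F\in\WW^k(\R)$ exactly when the last integral is finite. In that case $|\tau|^a\|\hat F(\tau)\|_0$ is integrable for $a<k$, by the Cauchy--Schwarz inequality and the bound $N(\tau,g)\geq\max\{1,|\tau|^k\}\|g\|_0$. Hence
\begin{equation}\label{eqn:inversion}
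\p_t^aF(0)=\int_\R(i\tau)^a\hat F(\tau)\,d\tau\quad\text{in }\HH^0,\qquad 0\leq a<k.
\end{equation}

Now let $0<s<k$. In the definition \eqref{eqn:J} of $(\HH^0,\HH^k)_{s/k,2;J}$, substitute $r=\tau^{-k}$ and $g(\tau)=k\tau^{-1}f(\tau^{-k})$. Then $\int_0^\infty f(r)\frac{dr}r=\int_0^\infty g(\tau)\,d\tau$, and
\begin{equation}\label{eqn:substitution}
\int_0^\infty r^{-2s/k}\max\{\|f(r)\|_0,r\|f(r)\|_k\}^2\,\frac{dr}r
=\frac1k\int_0^\infty\tau^{2s+1-2k}N\big(\tau,g(\tau)\big)^2\,d\tau.
\end{equation}
When $s=k-\frac12$, the power of $\tau$ disappears, and we are left with
\begin{equation}\label{eqn:B norm}
\|v\|_B^2=\frac1k\inf\Big\{\int_0^\infty N\big(\tau,g(\tau)\big)^2\,d\tau: v=\int_0^\infty g(\tau)\,d\tau\Big\}.
\end{equation}
This is the same integral as in \eqref{eqn:plancherel}.

\begin{lem}\label{lem:lions}
If $F\in\WW^k(\R)$, then $\|F(0)\|_B\les\|F\|_{\WW^k(\R)}$. Conversely, every $v\in B$ equals $F(0)$ for some $F$ with $\|F\|_{\WW^k(\R)}\les\|v\|_B$.
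\end{lem}

\begin{proof}
Compare \eqref{eqn:plancherel} and \eqref{eqn:inversion} with \eqref{eqn:B norm}. Given $F$, take $g(\tau)=\hat F(\tau)+\hat F(-\tau)$. Given $v$, choose $g$ within a factor of $2$ of the infimum in \eqref{eqn:B norm}, and take $\hat F=g$ for $\tau>0$ and $\hat F=0$ for $\tau<0$.
\end{proof}

It remains to pass between the line and the collar. Fix $\chi\in C^\infty_c((-\delta/2,\delta/2))$ equal to $1$ near $0$. By \eqref{eqn:W norm}, multiplication by $\chi(t)$ is bounded on each $\WW^k(I)$.

\subsection{Proof of Lemma \ref{lem:trace}}\label{sec:proof trace}
We treat $O=\Omega_\ep'\cap\Omega$; for the other side, replace $t$ by $-t$. Let $F=\chi\cdot(e^{-\vp/2}U)\circ\Phi$ for $-\delta<t<0$, and let $F=0$ for $t\leq-\delta$. Extend $F$ to $t>0$ by the usual reflection \cite{Hes41},
\[
F(t)=\sum_{q=1}^kc_qF(-qt),\qquad\text{where }\sum_{q=1}^kc_q(-q)^a=1\text{ for }0\leq a<k.
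\]
The reflection matches the $t$-derivatives of order less than $k$ at $t=0$, and it commutes with $\Lambda$ and the $Z_j$. It is therefore bounded from $\WW^k((-\infty,0))$ to $\WW^k(\R)$. By Lemma \ref{lem:lions} and Proposition \ref{prop:product}(i),
\[
\|e^{-\vp/2}\Tr U\|_B=\|F(0)\|_B\les\|F\|_{\WW^k(\R)}\les\|U\|_{W^{k,2}(O,\vp;X)}.
\]
Now apply \eqref{eqn:B iso}.\qed

\subsection{Proof of Theorem \ref{thm:extension}, the $j=0$ case}\label{sec:proof extension}
By \eqref{eqn:B iso} and Lemma \ref{lem:lions}, there is a function $F$ with $F(0)=e^{-\vp/2}u$ and $\|F\|_{\WW^k(\R)}\les\|u\|_{B^{k-\frac12;2,2}(M,\vp;T)}$. Define
\begin{equation}\label{eqn:U}
U=e^{\vp/2}\cdot(\chi F)\circ\Phi^{-1}\ \text{ on }\Omega_\delta',\qquad U=0\ \text{ elsewhere}.
\end{equation}
Then $\Tr U=u$, the support of $U$ lies in $\Omega_{\ep/2}'$, and Proposition \ref{prop:product}(i) gives the norm bound.\qed

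\medskip
This completes the proof of Theorem \ref{thm:trace}.

%
%
\section{Normal derivatives -- the $j\geq1$ case of Theorem \ref{thm:extension}}\label{sec:normal}

Let $\ell=k-j$ and $s=\ell-\frac12$. The boundary datum now lies in a space defined by means of $\HH^\ell$, while the extension needs $k$ derivatives. We bridge the difference with a standard localization, which is used only here.

\begin{lem}\label{lem:reiterate}
There is a continuous inclusion $(\HH^0,\HH^\ell)_{s/\ell,2;J}\subset(\HH^0,\HH^k)_{s/k,2;J}$.
\end{lem}

\begin{proof}
By (A), we can cover $M$ by balls of a fixed small radius, with centers $x_\mu\in M$ and bounded overlap, in each of which $M$ is a graph with uniform $C^m$ bounds. Choose real cutoffs $\psi_\mu$, supported in these balls and uniformly bounded in $C^m$, with $\sum_\mu\psi_\mu^2=1$ on $M$. On the $\mu$th ball, $\Lambda\sim\lambda_\mu:=\Lambda(x_\mu)$. For a function $v$ on $\R^{n-1}$ with Fourier transform $\tilde v$, put
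\[
|v|_{a,\mu}^2=\int_{\R^{n-1}}(\lambda_\mu+|\xi|)^{2a}|\tilde v(\xi)|^2\,d\xi.
\]
In the graph coordinates, Plancherel's theorem and the Leibniz rule give
\[
\sum_\mu|\psi_\mu f|_{a,\mu}^2\les\|f\|_a^2,\qquad\Big\|\sum_\mu\psi_\mu v_\mu\Big\|_a^2\les\sum_\mu|v_\mu|_{a,\mu}^2,\qquad 0\leq a\leq k.
\]
Given $f\in\HH^\ell$ and $h>0$, form $v_\mu$ from $\psi_\mu f$ by removing the frequencies with $\lambda_\mu+|\xi|>1/h$. Then $|\psi_\mu f-v_\mu|_{0,\mu}$ and $h^k|v_\mu|_{k,\mu}$ are both at most $h^\ell|\psi_\mu f|_{\ell,\mu}$. Since $f=\sum_\mu\psi_\mu(\psi_\mu f)$, the function $f'=\sum_\mu\psi_\mu v_\mu$ satisfies
\[
\|f-f'\|_0+h^k\|f'\|_k\les h^\ell\|f\|_\ell.
\]
If $K_a$ is the $K$-functional of the pair $(\HH^0,\HH^a)$, it follows that $K_k(h^k;v)\les K_\ell(h^\ell;v)$ for every $v\in\HH^0$. Square this, integrate against $h^{-2s}\,dh/h$, and apply \eqref{eqn:K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}, $j\geq1$]
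Let $v=e^{-\vp/2}u$. By \eqref{eqn:B iso} with $\ell$ in place of $k$, Lemma \ref{lem:reiterate}, and \eqref{eqn:substitution}, we can write
\[
v=\int_0^\infty g(\tau)\,d\tau\qquad\text{with}\qquad\int_0^\infty\tau^{-2j}N\big(\tau,g(\tau)\big)^2\,d\tau\les\|u\|_{B^{s;2,2}(M,\vp;T)}^2.
\]
Let $\hat G(\tau)=(i\tau)^{-j}g(\tau)$ for $\tau>0$ and $\hat G(\tau)=0$ for $\tau<0$. By \eqref{eqn:plancherel} and \eqref{eqn:inversion}, $\|G\|_{\WW^k(\R)}\les\|u\|_{B^{s;2,2}(M,\vp;T)}$ and $\p_t^jG(0)=v$.

Choose $d_1,\dots,d_{j+1}$ to solve the Vandermonde system $\sum_qd_qq^a=0$ for $0\leq a<j$ and $\sum_qd_qq^j=1$. The function $F(t)=\sum_qd_qG(qt)$ obeys the same bound as $G$, and it satisfies $\p_t^aF(0)=0$ for $a<j$ and $\p_t^jF(0)=v$. Define $U$ by \eqref{eqn:U}. The Leibniz rule gives the required traces, and Proposition \ref{prop:product}(i) gives the norm bound.
\end{proof}

\appendix
%
%
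\section{Background on the real method}\label{sec:appendix}

Let $A_1\subset A_0$ be separable Hilbert spaces with continuous inclusion, and let $0<\theta<1$. The space $(A_0,A_1)_{\theta,2;J}$ consists of those $v\in A_0$ for which
\begin{equation}\label{eqn:J}
\|v\|_{\theta,2;J}^2=\inf\int_0^\infty r^{-2\theta}\max\{\|f(r)\|_{A_0},r\|f(r)\|_{A_1}\}^2\,\frac{dr}r
\end{equation}
is finite. The infimum runs over measurable functions $f$ with values in $A_1$ such that $v=\int_0^\infty f(r)\frac{dr}r$ as a Bochner integral in $A_0$. By separability, it makes no difference whether measurability is understood in $A_0$ or in $A_1$.

The $K$-functional is $K(r;v)=\inf\{\|v-v_1\|_{A_0}+r\|v_1\|_{A_1}:v_1\in A_1\}$. The equivalence of the $J$- and $K$-methods \cite[Theorem 7.16]{AdFo03} states that, for $v\in A_0$ and with constants depending on $\theta$,
\begin{equation}\label{eqn:K}
\|v\|_{\theta,2;J}^2\sim\int_0^\infty r^{-2\theta}K(r;v)^2\,\frac{dr}r.
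\end{equation}
We use \eqref{eqn:K} only in Lemma \ref{lem:reiterate}.

\end{document}
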